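\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\QSL}{\mathsf{QSL}}
\newcommand{\QSH}{\mathsf{QSH}}
\newcommand{\eQSH}{\mathsf{eQSH}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\wand}{\mathbin{-\!\!\star}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\thr}[2]{\lceil #1\preceq #2\rceil}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\wlp}{\mathsf{wlp}}
\newcommand{\num}{\mathsf{num}}
\newcommand{\Tok}{\mathsf{Tok}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Ot}{\tilde{O}}

\begin{document}
\title{One Classical Entailment Suffices\\ for Quantitative Separation Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Batz et al.\ reduced entailment in quantitative separation logic ($\QSL$) to entailment in classical separation logic ($\SL$). For formulae of size $n$ with $p$ probabilistic constructs, their reduction asks $2^{O(p)}$ queries of size $n\cdot 2^{O(p^2)}$.

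We show that \emph{one} query of size $n(\log n)^{O(1)}$ suffices whenever the atoms include equality. For the magic wands that arise from programs, a polynomial variant also avoids any new kind of quantifier. Some hypothesis on the atoms is necessary: for arbitrary atoms, we prove unconditionally that the optimal cost of a reduction is $2^p$, up to polynomial factors. As applications, entailment of quantitative symbolic heaps is $\Pi_2^p$-complete, and the verification problem that Batz et al.\ proved decidable is $\mathrm{coNEXP}$-complete.
\end{abstract}

\section{Introduction}

\emph{Separation logic} ($\SL$)~\cite{IO01,Rey02} describes the memory of pointer programs by means of two spatial connectives, the separating conjunction $\star$ and the magic wand $\wand$. Tools based on $\SL$ turn verification tasks into entailments $\varphi\models\psi$, and the complexity of this problem is known for many fragments~\cite{AGHKO14,CYO01,DLM21,EIP20}.

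\emph{Quantitative separation logic} ($\QSL$)~\cite{BKKMN19} extends this method to programs that flip coins. Its formulae assign numbers to states, and an entailment $f\models g$ is a pointwise inequality. Batz et al.~\cite{BFJKKMN22} showed that such entailments, for formulae that denote probabilities, reduce to classical ones. Their reduction lists all values $\alpha$ that $f$ might take and asks, for each of them, whether ``$f\ge\alpha$'' entails ``$g\ge\alpha$''. Both the number and the size of these queries are exponential. Thus decidability transfers from $\SL$ to $\QSL$, but complexity bounds deteriorate. We know of no later improvement of this reduction.

This paper determines whether the blow-up is necessary. It is not if the logic can compare variables for equality, as all instantiations in~\cite{BFJKKMN22} can. It is necessary if nothing is assumed about the atoms.

\paragraph{Contributions.} Let $n$ be the input size and $p$ the larger of the numbers of probabilistic constructs in $f$ and in $g$.
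\begin{itemize}
\item With equality, $f\models g$ reduces in polynomial time to a single $\SL$ entailment of size $n(\log n)^{O(1)}$ (Theorem~\ref{thm:main}). No atom, spatial connective or quantifier of the input is duplicated.
\item If points-to atoms are available and all wands have such an atom on their left, there is a polynomial reduction that uses $\neg$, $\exists$, $\forall$ and $\wand$ only if the input uses their quantitative counterparts (Theorem~\ref{thm:fragment}). In particular, quantifier-free inputs yield quantifier-free queries.
\item For arbitrary atoms, we lower the query size from $n\cdot 2^{O(p^2)}$ to $O(n2^p)$ (Theorem~\ref{thm:upper}). We then construct atoms for which every reduction, even an adaptive one, needs $2^p/(4p)$ steps (Theorem~\ref{thm:lower}).
\item We determine the exact complexity of the two problems shown decidable in~\cite{BFJKKMN22}, and of a fragment with lists (Section~\ref{sec:appl}).
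\end{itemize}

\paragraph{Outline.} Section~\ref{sec:prelim} fixes the logics, and Section~\ref{sec:known} recalls the known reduction. Section~\ref{sec:main} develops the new one. Section~\ref{sec:generic} treats arbitrary atoms, and Section~\ref{sec:appl} contains the applications. Related work and open points follow in Sections~\ref{sec:related} and~\ref{sec:concl}. Three longer proofs are in the appendix.

\section{(Quantitative) Separation Logic}\label{sec:prelim}

We use the setting of~\cite{BFJKKMN22}. Numbered items of that paper refer to its extended version.

\subsection{Program States}

Fix a countably infinite set of values, an infinite subset of locations (both effectively given), and a record size $k\ge1$. A \emph{stack} $s$ maps variables to values. A \emph{heap} $h$ is a finite partial map from locations to $k$-tuples of values, and its entries are called \emph{cells}. We write $h\perp h'$ if $h$ and $h'$ have disjoint domains, and then $h\star h'$ for their union. A \emph{state} is a pair $(s,h)$.

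\subsection{Separation Logic}

Let $\A$ be a set of \emph{atoms} that contains $\true$. Each atom denotes a given set of states, and it is \emph{pure} if it does not depend on the heap. The formulae of $\SL[\A]$ are built from atoms by $\neg,\wedge,\vee,\exists,\forall,\star,\wand$. A state $(s,h)$ satisfies $\varphi\star\psi$ if $h=h_1\star h_2$ with $(s,h_1)\models\varphi$ and $(s,h_2)\models\psi$. It satisfies $\varphi\wand\psi$ if $(s,h\star h')\models\psi$ for all $h'\perp h$ with $(s,h')\models\varphi$. The atom $\emp$ holds on the empty heap. The points-to atom $x\mapsto(y_1,\dots,y_k)$ holds if the heap is exactly the indicated cell.

\begin{definition}
The set $\A$ \emph{has equality} if it contains all atoms $x=y$ and $x\ne y$, and each atom depends on the stack only through the variables occurring in it. It is \emph{standard} if, in addition, it contains all points-to atoms.
\end{definition}

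\subsection{Quantitative Separation Logic}

The formulae of $\QSL[\A]$ are generated by
\begin{align*}
f\ ::=\ &[\psi]\ \mid\ [\pi]\cdot f+[\neg\pi]\cdot f\ \mid\ q\cdot f+(1-q)\cdot f\ \mid\ f\cdot f\ \mid\ 1-f\\
&\mid\ f\max f\ \mid\ f\min f\ \mid\ \sup x\colon f\ \mid\ \inf x\colon f\ \mid\ f\star f\ \mid\ [\psi]\wand f,
\end{align*}
where $\psi,\pi\in\A$, the atom $\pi$ is pure, and $q\in[0,1]$ is rational. The semantics $\sem f$ maps states to $[0,1]$. Here $[\psi]$ is the indicator function of $\psi$, the arithmetic operations act pointwise, $\sup$ and $\inf$ range over all values of $x$, and
\begin{align*}
\sem{g\star u}(s,h)&=\max\{\sem g(s,h_1)\cdot\sem u(s,h_2)\mid h=h_1\star h_2\},\\
\sem{[\psi]\wand g}(s,h)&=\min\big(\{1\}\cup\{\sem g(s,h\star h')\mid h'\perp h,\ (s,h')\models\psi\}\big).
\end{align*}
We write $f\models g$ if $\sem f\le\sem g$ on all states. We treat $\neg\pi$ as an atom and read a Boolean choice between $g$ and $u$ as $([\pi]\min g)\max([\neg\pi]\min u)$.

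Convex sums, products and $\star$ are the \emph{probabilistic constructs}, and $|f|_p$ counts their occurrences in $f$. The size $|f|$ counts symbols, with one symbol per variable or probability. The size $\|f\|$ adds the binary lengths of the denominators of the probabilities. We abbreviate $n(\log n)^{O(1)}$ by $\Ot(n)$.

Let $D_f$ be the product of these denominators, with one factor per convex sum, and let $G(E)=\{0,1/E,2/E,\dots,1\}$. By induction on $f$,
\begin{equation}\label{eq:grid}
\text{all values of }\sem f\text{ lie in }G(D_f),\qquad\text{and}\qquad\log_2D_f\le\|f\|.
\end{equation}
In particular, all extrema in the semantics are attained.

\section{The Cost of Enumerating Thresholds}\label{sec:known}

Our starting point is the following result.

\begin{theorem}[{Batz et al.~\cite[Theorems 3--7]{BFJKKMN22}}]\label{thm:old}
For $f\in\QSL[\A]$ one can compute a set $\Val[f]$ of at most $2^{|f|_p+1}$ rationals that contains $0$, $1$ and all values of $f$. For rational $\alpha\in[0,1]$ one can compute $\thr\alpha f\in\SL[\A]$, of size at most $3|f|\cdot2^{(|f|_p+1)^2}$, that holds exactly where $\sem f\ge\alpha$. Moreover, $f\models g$ iff $\thr\alpha f\models\thr\alpha g$ for all $\alpha\in\Val[f]$.
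\end{theorem}

The growth comes from the probabilistic constructs. If such a construct combines the values of $g$ and $u$ by the operation $\odot$, then its threshold formula is
\begin{equation}\label{eq:old}
\bigvee_{\beta\in\Val[g],\ \gamma\in\Val[u],\ \beta\odot\gamma\ge\alpha}\thr\beta g\diamond\thr\gamma u,
\end{equation}
where $\diamond$ is $\star$ for the separating conjunction and $\wedge$ otherwise. Every other clause contains at most one threshold formula per operand.

\begin{example}\label{ex:num}
For atoms $P_0,\dots,P_{m-1}$, put $u_1=[P_0]$ and
\[
u_{i+1}=q_i\cdot u_i+(1-q_i)\cdot[P_i],\qquad q_i=\frac{2^i-1}{2^{i+1}-1}.
\]
Then $\num(P):=u_m$ evaluates to $\sum_i2^i[P_i]/(2^m-1)$. It has only $m-1$ probabilistic constructs, but Theorem~\ref{thm:old} asks $2^m$ queries to check $\num(P)\models g$.\hfill$\triangle$
\end{example}

\section{Quantitative Entailment Checking with One Query}\label{sec:main}

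\subsection{Idea and Key Observations}

\emph{Observation 1.} A formula may have exponentially many values, but by~\eqref{eq:grid} each of them has a short binary representation. The classical formula can therefore \emph{guess} a value instead of listing all candidates.

\smallskip\noindent\emph{Observation 2.} It suffices to guess the value of the \emph{smaller} operand of a construct. The guess then becomes part of the condition imposed on the larger operand.

\begin{example}
We have $\frac13g+\frac23u>\alpha$ iff there is $\gamma\in G(D_u)$ with $u\ge\gamma$ and $\frac13g+\frac23\gamma>\alpha$. Each of $g$ and $u$ is mentioned once, and the length of $\gamma$ does not depend on $g$.\hfill$\triangle$
\end{example}

\noindent\emph{Observation 3.} Along a path that always enters the larger operand, the condition changes by affine maps. Bisecting the path lets us evaluate all of these conditions by one circuit of quasi-linear size.

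\subsection{Translating Formulae Relative to a Test}

As an intermediate language we use $\SL[\A]$ \emph{with bits}. It has Boolean variables $b$, literals $b$ and $\bar b$, and quantifiers $\exists b$. Formulae are evaluated in a state together with a valuation $\nu$ of the bits. The other connectives leave $\nu$ unchanged.

A \emph{register} for $u$ is a tuple $\vec c$ of $\lfloor\log_2D_u\rfloor+1$ fresh bits. Its \emph{numerator} $c$ is the minimum of $D_u$ and the number that $\vec c$ spells in binary. Its \emph{value} $\gamma=c/D_u$ ranges over $G(D_u)$.

\begin{definition}
A \emph{test} is a condition $K(v)$ on a number $v\in[0,1]$ that may depend on bits but not on the state, and that is upward closed in $v$ for every valuation of the bits.
\end{definition}

We name the operands $g,u$ of each binary construct so that $\|g\|\ge\|u\|$, exchanging $q$ and $1-q$ if necessary. We call $g$ \emph{heavy} and $u$ \emph{light}. The only quantitative operand of any other construct is heavy.

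Table~\ref{tab:T} defines a formula $T(f,K)$ that is to express ``the value of $f$ passes $K$''. For the moment, $K(0)$ and $K(1)$ are atomic conditions on the bits. All second arguments of $T$ in the table are again tests. We check the clauses in turn, assuming that $T$ is correct for the operands.

\begin{table}[t]
\centering
\caption{Inductive definition of $T(f,K)$. Here $\vec c$ is a register for $u$ with value $\gamma$, and tests are written as conditions on $v$.}\label{tab:T}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l@{\qquad}l}
\hline
$f$ & $T(f,K)$\\
\hline
$[\psi]$ & $K(0)\vee(\psi\wedge K(1))$\\
$q\cdot g+(1-q)\cdot u$ & $\exists\vec c\colon T(g,K(qv+(1-q)\gamma))\wedge T(u,v\ge\gamma)$\\
$g\cdot u$ & $\exists\vec c\colon T(g,K(v\gamma))\wedge T(u,v\ge\gamma)$\\
$g\star u$ & $\exists\vec c\colon T(g,K(v\gamma))\star T(u,v\ge\gamma)$\\
$1-g$ & $\neg T(g,\text{not }K(1-v))$\\
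$g\max u$ & $T(g,K)\vee T(u,K)$\\
$g\min u$ & $T(g,K)\wedge T(u,K)$\\
$\sup x\colon g$ & $\exists x\colon T(g,K)$\\
$\inf x\colon g$ & $\forall x\colon T(g,K)$\\
$[\psi]\wand g$ & $K(1)\wedge(\psi\wand T(g,K))$\\
\hline
\end{tabular}
\end{table}

\smallskip\noindent\emph{Atoms.} The value is $1$ if $\psi$ holds and $0$ otherwise, and $K(0)$ implies $K(1)$.

\smallskip\noindent\emph{Convex sums and products.} If the value of $f$ passes $K$, choose $\gamma$ to be the value of $u$, which is possible by~\eqref{eq:grid}. Conversely, any witness $\gamma$ is at most the value of $u$. As the operation is monotone and $K$ is upward closed, the value of $f$ passes $K$.

\smallskip\noindent\emph{Separating conjunction.} The value passes $K$ iff the product for some split of the heap does. For each split, argue as for products.

\smallskip\noindent\emph{Negation.} The clause negates the condition $K(1-\sem g)$ twice.

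\smallskip\noindent\emph{The remaining constructs.} An attained maximum passes $K$ iff some candidate does, and an attained minimum passes $K$ iff all candidates do. For the wand, the number $1$ is one of the candidates.

\smallskip\noindent We have shown:

\begin{lemma}\label{lem:T}
$(s,h,\nu)\models T(f,K)$ iff $K(\sem f(s,h))$ holds under $\nu$.
\end{lemma}

\subsection{Evaluating the Tests by a Small Circuit}

It remains to express the conditions $K(0)$ and $K(1)$. The \emph{cut} of a test $K$ on $G(E)$ is the number $r\in\{0,\dots,E+1\}$ such that, for $0\le z\le E$, the condition $K(z/E)$ holds iff $z\ge r$. We use that addition, comparison, multiplication and division with remainder of $w$-bit integers have Boolean circuits of size $\Ot(w)$, constructible in polynomial time~\cite[Chapter~3]{Weg87}.

\begin{lemma}\label{lem:circuit}
Given $f$ and a circuit of size $S$ for the cut of $K$ on $G(D_f)$, one can construct in polynomial time a formula with bits that is equivalent to $T(f,K)$ and has size $O(S)+\Ot(\|f\|)$. It arises from $T(f,K)$ by replacing the atomic conditions with literals and inserting $\wedge$, $\vee$, literals and bit quantifiers.
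\end{lemma}

\begin{proof}
We build one circuit for all conditions and \emph{attach} each gate to a node of the syntax tree of $f$. A gate may read the free bits of $K$, the registers of proper ancestors of its node, and gates attached to its node or to an ancestor. The given circuit is attached to the root.

\emph{Heavy paths.} Partition the tree into maximal paths $f_1,\dots,f_t$ in which $f_{i+1}$ is the heavy operand of $f_i$. Consider one such path, and let $K_i$ be the test that Table~\ref{tab:T} assigns to $f_i$. Assume that the cut of $K_1$ on $G(D_{f_1})$ is available at $f_1$. For $i<t$ put
\[
E_i=D_{f_i}/D_{f_{i+1}},\qquad w_i=\|f_i\|-\|f_{i+1}\|,
\]
and put $E_t=1$ and $w_t=\|f_t\|$. Then $w_i\ge1$ and $\log_2E_i\le w_i$.

For $i<t$, the test $K_{i+1}(v)$ is $K_i(\kappa_i(v))$, negated if $f_i$ is a negation. Here $\kappa_i(v)$ is one of $qv+(1-q)\gamma$, $v\gamma$, $1-v$ and $v$. So $\kappa_i$ is an affine map of $[0,1]$ into itself, its coefficients are integer multiples of $1/E_i$, and it depends only on the register of $f_i$, if there is one.

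\emph{Bisection.} Split $[1,t]$ recursively into halves. For each resulting interval $I=[i,j]$, let $E_I=E_i\cdots E_j$ and $w_I=w_i+\dots+w_j$. We compute two items:
\begin{itemize}
\item the cut $r_I$ of $K_i$ on $G(E_I)$, by gates attached to $f_i$;
\item if $j<t$, the integers $A_I,B_I$ with $\kappa_i\circ\dots\circ\kappa_j(v)=(A_Iv+B_I)/E_I$, by gates attached to $f_{j+1}$.
\end{itemize}
The composed map preserves $[0,1]$, so $|A_I|,|B_I|\le E_I$. Hence all these numbers have $O(w_I)$ bits.

The cut $r_{[1,t]}$ is available by assumption, and for a singleton $I$ the pair $A_I,B_I$ is computed from the register. Let $I$ split into $L=[i,m]$ and $R=[m+1,j]$. Then
\[
A_I=A_LA_R,\qquad B_I=A_LB_R+B_LE_R,\qquad r_L=\lceil r_I/E_R\rceil,
\]
where the first two equations are needed only for $j<t$. For $0\le z\le E_R$, the map $\kappa_i\circ\dots\circ\kappa_m$ sends $z/E_R$ to $(A_Lz+B_LE_R)/E_I\in G(E_I)$. Therefore $K_{m+1}(z/E_R)$ is equivalent to
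\[
A_Lz+B_LE_R\ \ge\ r_I
\]
if $f_i,\dots,f_m$ include an even number of negations, and to its negation otherwise. So $r_R$ counts the integers in $[0,E_R]$ that satisfy one linear inequality, and it is obtained by one division and a case distinction. Altogether, $I$ costs $O(1)$ arithmetic operations on $O(w_I)$-bit numbers. The attachment rule is respected; in particular, $r_R$ reads only items attached to $f_i$ and $f_{m+1}$.

\emph{Outputs.} At $f_i$, the condition $K_i(0)$ is $r_{[i,i]}=0$, and $K_i(1)$ is $r_{[i,i]}\le E_i$. Suppose $f_i$ has a light operand $u$. If $f_i$ is probabilistic, the cut of the test of $u$ on $G(D_u)$ is the numerator $c$ of the register, which we compute at $u$. Otherwise $E_i=D_u$, and this cut is $r_{[i,i]}$. Thus our assumption also holds for the path that starts at $u$.

\emph{Size.} The bisection has $O(\log\|f_1\|)$ levels, and on each level the weights $w_I$ sum to at most $\|f_1\|$. So the path costs $\Ot(\|f_1\|)$ gates. A light operand has at most half the size of its parent. Hence each symbol lies below the top of $O(\log\|f\|)$ paths, and the total is $S+\Ot(\|f\|)$ gates.

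\emph{Gates as bits.} Following Tseitin~\cite{Tse68}, introduce a bit for each gate. Replace the translation $\theta$ of each node by $\exists\vec e\colon\delta\wedge\theta$. Here $\vec e$ are the gates attached to the node, and $\delta$ states their defining equations with $O(1)$ literals, $\wedge$ and $\vee$ per gate. By the attachment rule, all inputs are in scope. As $\delta$ determines $\vec e$ uniquely, each atomic condition can be replaced by its output literal, also below negations.\qed
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\A$ have equality. From $f,g\in\QSL[\A]$ one can compute in polynomial time formulae $\varphi,\psi\in\SL[\A]$ with
\[
f\models g\quad\text{iff}\quad\varphi\models\psi,\qquad|\varphi|=\Ot(\|f\|+\|g\|),\qquad|\psi|=\Ot(\|g\|).
\]
Each occurrence of an atom, a negation, a quantifier, $\star$ or $\wand$ in $f$ yields exactly one occurrence of its classical counterpart in $\varphi$. The rest of $\varphi$ consists of $\wedge$, $\vee$, $\exists$ and (dis)equalities between fresh variables. The same holds for $g$ and $\psi$.
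\end{theorem}

\begin{proof}
Take a register $\vec a$ for $g$ with numerator $a$ and value $\alpha$, and let $K(v)$ be $v>\alpha$. Its cuts on $G(D_f)$ and $G(D_g)$ are $\lfloor aD_f/D_g\rfloor+1$ and $a+1$. Let $\Phi$ and $\Psi$ be the formulae that Lemma~\ref{lem:circuit} provides for $T(f,K)$ and $T(g,K)$. They have the required sizes, and their only free bits are $\vec a$.

If $f\models g$, then Lemma~\ref{lem:T} shows that $\Phi$ implies $\Psi$ for all states and valuations. If $\sem f>\sem g$ in some state, choose $\alpha$ to be the value of $g$ there. Then $\Phi$ holds and $\Psi$ fails.

Finally, take fresh variables $y$ and $x_b$, one for each bit $b$. Replace $b$ by $x_b=y$, $\bar b$ by $x_b\ne y$, and $\exists b$ by $\exists x_b$. Whatever the value of $y$, the variables $x_b$ realize every valuation of the bits, and the original atoms do not depend on them. So this replacement preserves the entailment.\qed
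\end{proof}

\begin{remark}
Conversely, an $\SL[\A]$ formula whose wands have atomic left sides is a $\{0,1\}$-valued $\QSL[\A]$ formula of linear size. The formulae produced above are of this kind. Hence, in the presence of equality, the quantitative problem and this classical problem are equivalent under reductions of quasi-linear size.\hfill$\triangle$
\end{remark}

\subsection{Avoiding Quantifiers}

Theorem~\ref{thm:main} introduces existential quantifiers, which some decidable fragments lack. The separating conjunction can replace them. For each occurrence of a literal we put two auxiliary cells on the heap, one per truth value. To choose a bit, a formula splits off the cells of the opposite value.

\begin{theorem}\label{thm:fragment}
Let $\A$ be standard, and let every wand in $f,g\in\QSL[\A]$ have a points-to atom on its left. One can compute in polynomial time $\varphi,\psi\in\SL[\A]$ of size $\Ot((\|f\|+\|g\|)^2)$ such that $f\models g$ iff $\varphi\models\psi$. The formula $\varphi$ contains $\neg$, $\exists$, $\forall$ or $\wand$ only if $f$ contains $1-\cdot$, $\sup$, $\inf$ or $\wand$, respectively, and all its wands have a points-to atom on their left. The same holds for $\psi$ and $g$.
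\end{theorem}

\begin{proof}
See Appendix~\ref{app:fragment}.\qed
\end{proof}

All wands introduced by the weakest liberal preexpectation rules of~\cite[Table~4]{BFJKKMN22} have a points-to assertion on their left.

\section{Complexity for Arbitrary Atoms}\label{sec:generic}

Theorem~\ref{thm:old} assumes nothing about $\A$, so one would like a polynomial reduction of the same generality. We show that none exists, and we determine the optimal exponent. The upper bound needs only two changes to~\eqref{eq:old}.

\begin{theorem}\label{thm:upper}
For every $\A$, the formulae $\thr\alpha f$ can be chosen, without new connectives, in either of the following ways:
\begin{enumerate}
\item each of them has size $O(|f|\cdot2^{|f|_p})$;
\item all of them together have $O(|f|\cdot2^{|f|_p})$ distinct subformulae.
\end{enumerate}
If queries may share subformulae, then $f\models g$ reduces to one $\SL[\A]$ entailment in time $2^p(\|f\|+\|g\|)^{O(1)}$, where $p=\max(|f|_p,|g|_p)$.
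\end{theorem}

\begin{proof}
(1) Keep in~\eqref{eq:old} only the componentwise minimal pairs $(\beta,\gamma)$. Every other disjunct entails one of these. Distinct minimal pairs differ in both components, so there are at most $\min(|\Val[g]|,|\Val[u]|)$ of them. Now fix a node of $f$. Each probabilistic ancestor multiplies the number of its copies by at most $2^{|u'|_p+1}$, where $u'$ is the operand that does not contain the node. These exponents count disjoint sets of constructs, so they sum to at most $|f|_p$. Each copy accounts for its own atoms and $O(1)$ connectives.

(2) At every node $f'$, round the threshold up to an element of $\Val[f']$. This leaves at most $2^{|f|_p+1}$ thresholds per node. At a probabilistic node there are $|\Val[g]|\cdot|\Val[u]|\le2^{|f|_p+1}$ possible disjuncts. Sort them by decreasing $\beta\odot\gamma$. Every instance of~\eqref{eq:old} is then a prefix of one disjunction, which we bracket to the left.

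For the last claim, use (2) and ask whether $\true$ entails $\bigwedge_{\alpha\in\Val[f]}(\neg\thr\alpha f\vee\thr\alpha g)$.\qed
\end{proof}

For the lower bound, a \emph{reduction} is a deterministic machine with an oracle for $\SL[\A]$ entailment. It may work adaptively, use all connectives, and share subformulae within a query. Every query is written afresh.

\begin{theorem}\label{thm:lower}
There is a set $\A$ for which $\SL[\A]$ entailment is decidable and the following holds. For infinitely many $m$ there are formulae
\[
f_m=\num(P)\star[\true],\qquad g_m=\num(Q),
\]
of size $O(m^2)$ and with at most $m$ probabilistic constructs each, such that every reduction that decides all entailments $f_m\models g_m$ takes more than $2^m/(4m)$ steps on infinitely many of them.
\end{theorem}

The entailment says that a number attached to a heap bounds the numbers attached to its subheaps. We design the atoms so that each subformula of a query can verify this for at most $2m$ of the $2^m$ possible bounds.

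\begin{proof}
See Appendix~\ref{app:lower}.\qed
\end{proof}

Thus the base $2$ in Theorem~\ref{thm:upper} is optimal, without any complexity-theoretic assumption. The atoms of Theorem~\ref{thm:lower} contain no variables. Adding equality to them makes Theorem~\ref{thm:main} applicable, so equality alone accounts for the exponential gap.

\section{Application: The Complexity of Verification}\label{sec:appl}

Consider the atoms $\true$, $\emp$, $x=y$, $x\ne y$, $x=y\wedge\emp$, $x\ne y\wedge\emp$, and the points-to atoms. The \emph{quantitative symbolic heaps} $\QSH$ are built from them by Boolean choice, convex sums, $\sup$ and $\star$. The class $\eQSH$ also permits wands with a points-to atom on the left.

A \emph{simple program} is a loop-free program of the language $\mathsf{hpGCL}$ of~\cite{BFJKKMN22} without allocation or arithmetic, whose guards are pure atoms. Its weakest liberal preexpectation $\wlp(C,f)$ lies in $\eQSH$ for $f\in\eQSH$~\cite[Lemma~2]{BFJKKMN22}.

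Batz et al.\ prove that the two problems below are decidable~\cite[Lemma~3 and Theorem~9]{BFJKKMN22}. Combined with the $\mathrm{PSPACE}$ bound of~\cite{EIP20}, their size bounds give exponential and doubly exponential space, respectively.

\begin{theorem}\label{thm:qsh}
\begin{enumerate}
\item Deciding $f\models g$ for $f\in\eQSH$ and $g\in\QSH$ is $\Pi_2^p$-complete.
\item Deciding $\wlp(C,f_1)\models f_2$ for a simple program $C$ and $f_1,f_2\in\QSH$, with $k=1$, is $\mathrm{coNEXP}$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds combine Theorem~\ref{thm:main} with a small-model argument. See Appendix~\ref{app:qsh}.\qed
\end{proof}

Theorem~\ref{thm:fragment} applies to logics without quantifiers. Let $k=1$, let every value be a location, and add the acyclic list segment predicate $\mathsf{ls}(x,y)$ to the atoms above.

\begin{corollary}
Entailment between $\QSL$ formulae over these atoms that contain no quantifiers and no wands is $\mathrm{PSPACE}$-complete.
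\end{corollary}

\begin{proof}
Satisfiability for $\SL$ with Boolean connectives, $\star$ and $\mathsf{ls}$ is $\mathrm{PSPACE}$-complete~\cite{DLM21}. Theorem~\ref{thm:fragment} reduces to entailment in this logic, and the logic embeds into the quantitative one.\qed
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph{Quantitative entailments.} The closest work is~\cite{BFJKKMN22}. The logic, the finiteness of value sets, and the idea of expressing lower bounds in $\SL$ all come from there, and Table~\ref{tab:T} is a symbolic version of its threshold translation. The verifier Caesar~\cite{Caesar26} discharges quantitative verification conditions through SMT solving. Ascari and D'Osualdo~\cite{AD26} automate entailment in a different kind of logic, in which $\star$ expresses probabilistic independence.

\paragraph{Many-valued logics.} Threshold translations also occur in fuzzy description logics. Borgwardt et al.~\cite{BMPT16} remove an exponential blow-up there by normalizing the ontology. Their translation has a concept for each truth degree, whereas our formulae have exponentially many degrees.

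\paragraph{Techniques.} We use Tseitin's encoding of circuits~\cite{Tse68} and the heavy paths of Sleator and Tarjan~\cite{ST83}. Bisection is a familiar device in fast integer arithmetic. Heap cells represent Boolean variables in the hardness proofs of Calcagno et al.~\cite{CYO01}, and first-order variables in~\cite{DLM21}; our encoding must in addition hide these cells from arbitrary atoms. The stages in the proof of Theorem~\ref{thm:lower} follow Baker et al.~\cite{BGS75}. Small-model arguments for $\SL$ are standard~\cite{CYO01,EIP20}, and the classical analogue of Theorem~\ref{thm:qsh}(1) is due to Antonopoulos et al.~\cite{AGHKO14}.

\section{Discussion and Conclusion}\label{sec:concl}

With equality among the atoms, a quantitative entailment is a classical entailment of almost the same size. For arbitrary atoms, a factor $2^p$ is necessary and sufficient. The cost of verifying programs has a separate cause: by Theorem~\ref{thm:qsh}(2), no polynomial reduction takes simple programs to a $\mathrm{PSPACE}$ fragment of $\SL$ unless $\mathrm{PSPACE}=\mathrm{NEXP}$.

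One case remains open. For quantifier-free inputs whose wands have arbitrary atoms on the left, we obtain either a small query with quantifiers or exponentially large queries without them. We do not know whether a polynomial quantifier-free reduction exists. Also, Theorem~\ref{thm:fragment} uses the atom $\true$, which some fragments with inductive definitions exclude.

\appendix

\section{Proof of Theorem~\ref{thm:fragment}}\label{app:fragment}

Start with the formulae $\Phi,\Psi$ from the proof of Theorem~\ref{thm:main}, and replace the literals of the free bits $\vec a$ by (dis)equalities as there. We remove the bound bits from each of the two sides by one of three methods. A \emph{token} is an atom $z\mapsto(z,\dots,z)$ with $z$ fresh; we use the same word for its cell.

\subsubsection{Sides that contain a first-order $\exists$.} Proceed as in Theorem~\ref{thm:main}.

\subsubsection{Sides that contain both $\forall$ and a wand.} Encode literals by (dis)equalities. Take tokens $t^0,t^1$ with variables $z^0,z^1$, and replace $\exists b\colon\theta$ by
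\[
\forall z^0\,\forall z^1\colon\ t^0\wand\Big(t^1\wand\Big((t^0\vee t^1)\star\forall x_b\colon\big(\eta\vee((t^0\vee t^1)\star\theta)\big)\Big)\Big),
\]
where $\eta=(x_b=y\wedge(t^0\star\true))\vee(x_b\ne y\wedge(t^1\star\true))$.

The wands hold vacuously unless $z^0,z^1$ are distinct unallocated locations, and such locations exist. In that case the first $\star$ removes one token and leaves the other, say $t^e$. Then $\eta$ holds exactly when $x_b$ encodes $1-e$. So the remaining formula says that $\theta$ holds on the original heap when $b=e$. As $e$ can be chosen freely, the replacement is equivalent to $\exists b\colon\theta$. It has constant overhead.

\subsubsection{The remaining sides.} Such a side has no first-order quantifier, or it has no wand. We may assume that each bound bit is bound once and occurs in a literal. For each occurrence $o$ of a literal, take two tokens $t_o^0,t_o^1$. An occurrence in a subformula $\theta$ is \emph{closed} if its bit is bound within $\theta$, and \emph{open} otherwise. Let $\Tok(\theta)$ be the separating conjunction of $t_o^0\star t_o^1$ for all closed $o$ and of $t_o^0\vee t_o^1$ for all open $o$. An empty $\Tok$ is omitted together with the $\star$ that attaches it.

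If $\theta$ has no literal, put $\theta^\bullet=\theta$. This covers the sides treated above. Otherwise, an occurrence $o$ of $b$ becomes $t_o^1\star\true$, an occurrence $o$ of $\bar b$ becomes $t_o^0\star\true$, and
\begin{align*}
(\theta_1\circ\theta_2)^\bullet&=(\theta_1^\bullet\star\Tok(\theta_2))\circ(\theta_2^\bullet\star\Tok(\theta_1))\qquad\text{for }\circ\in\{\wedge,\vee\},\\
(\theta_1\star\theta_2)^\bullet&=\big(\theta_1^\bullet\wedge(\Tok(\theta_1)\star\true)\big)\star\big(\theta_2^\bullet\wedge(\Tok(\theta_2)\star\true)\big),\\
(\exists b\colon\theta_1)^\bullet&=(t_b^0\vee t_b^1)\star\theta_1^\bullet.
\end{align*}
Here $t_b^e$ is the separating conjunction of the $t_o^e$ over all occurrences $o$ of literals of $b$. The translation commutes with $\neg$, $\forall x$ and $x\mapsto\vec y\wand\cdot$. It at most squares the size, up to a constant factor.

Call a stack \emph{good for $\theta$} if it assigns pairwise distinct locations to the token variables, and the set $Z$ of these locations contains the address of no wand in $\theta$. Let $H(\theta,\nu)$ be the heap that has both tokens of each closed occurrence in $\theta$, and the token $t_o^{\nu(b)}$ for each open occurrence $o$ of a literal of $b$.

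\begin{lemma}\label{lem:token}
If $s$ is good for $\theta$ and the domain of $h$ avoids $Z$, then
\[
(s,h\star H(\theta,\nu))\models\theta^\bullet\quad\text{iff}\quad(s,h,\nu)\models\theta.
\]
\end{lemma}

\begin{proof}
By induction on $\theta$. If $\theta$ has no literal, then $H(\theta,\nu)$ is empty. The cases of literals and of $\neg$ are immediate.

For a binary connective other than the wand, $H(\theta,\nu)=H(\theta_1,\nu)\star H(\theta_2,\nu)$. Moreover, $H(\theta_i,\nu)$ is the only subheap of $h\star H(\theta,\nu)$ that satisfies $\Tok(\theta_i)$. Hence, for $\wedge$ and $\vee$, the formula $\theta_i^\bullet$ is evaluated on $h\star H(\theta_i,\nu)$. For $\star$, the splits permitted by the $\Tok$ conjuncts are exactly those into $h_1\star H(\theta_1,\nu)$ and $h_2\star H(\theta_2,\nu)$ with $h=h_1\star h_2$.

For $\exists b$, removing $t_b^{1-e}$ leaves $h\star H(\theta_1,\nu[b:=e])$. For $\forall x$, the side has no wand, so changing $x$ keeps the stack good. For a wand, its address is outside $Z$. Thus the new cell is disjoint from $h\star H(\theta,\nu)$ iff it is disjoint from $h$, and adding it to $h$ gives a heap that still avoids $Z$.\qed
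\end{proof}

Let $\delta$ be the conjunction of $x\ne z$ over all variables $x$ of $f,g$ and all variables $z$ of tokens $t_o^e$. Put
\[
\varphi=\delta\wedge(\Tok(\Phi)\star\Tok(\Psi)\star\true)\wedge(\Phi^\bullet\star\Tok(\Psi)),\qquad\psi=\Psi^\bullet\star\Tok(\Phi).
\]
All occurrences in $\Phi$ and $\Psi$ are closed. So the first two conjuncts of $\varphi$ force the stack to be good for each side that has literals, and they force the heap to be $h$ plus all tokens, for some $h$ that avoids $Z$. By Lemma~\ref{lem:token}, such a state refutes $\varphi\models\psi$ iff $(s,h)$ refutes $\Phi\models\Psi$. Conversely, every countermodel of $\Phi\models\Psi$ extends to such a state, because we can choose the token locations fresh. The claims on size and connectives follow from the construction.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\subsubsection{One block.} Let $m\ge2$ and $N=2^m$. A \emph{block} is a set $\Lambda$ of $N$ locations, together with a computable surjection from values onto $\mathbb Z_N^{\Lambda\cup\{*\}}$. The \emph{code} $v_\ell$ of a cell at $\ell\in\Lambda$ is the image of its first field. Cells outside $\Lambda$ are ignored in this paragraph.

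A heap is \emph{full} if it has $N$ cells and \emph{almost full} if it has $N-1$. If all locations other than $\ell$ are allocated, the \emph{colour at $\ell$} is $\sum_{\ell'\ne\ell}v_{\ell'}[\ell]\bmod N$, read as a number in $[0,N-1]$. The \emph{type} of a heap is:
\begin{itemize}
\item its number of cells, if this is at most $N-2$;
\item $\mathsf L_c$, if it is almost full and has colour $c$ at the missing location;
\item $\mathsf F_{A,t}$, if it is full, has the nonempty set of colours $A$, and has the \emph{tag} $t=\sum_\ell v_\ell[*]\bmod N$.
\end{itemize}
The following are called \emph{triples}, as are their variants with the first two components exchanged:
\begin{enumerate}
\item $(0,\tau,\tau)$ for every type $\tau$;
\item $(1,\mathsf L_c,\mathsf F_{A,t})$ with $c\in A$;
\item $(i,j,\tau)$ with $1\le i,j\le N-2$, where $\tau$ is any type of heaps with $i+j$ cells.
\end{enumerate}

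\begin{lemma}\label{lem:triples}
Every type is realized, and the types of $h_1$, $h_2$, $h_1\star h_2$ always form a triple. Conversely, let $(\tau_1,\tau_2,\tau)$ be a triple. Every heap of type $\tau$ splits into heaps of types $\tau_1$ and $\tau_2$. Every heap of type $\tau_1$ can be extended by a heap of type $\tau_2$ to a heap of type $\tau$.
\end{lemma}

\begin{proof}
The claims on composition and splitting follow from the definitions. For the others, note that the colours and the tag are sums over different coordinates of the codes. Each of them can be set freely and independently as soon as its sum involves a new cell.

If at least two new cells make the heap full, this applies to all colours and to the tag. If at least one new cell makes it almost full, it applies to its colour. In particular, all types are realized. If one new cell completes a heap of type $\mathsf L_c$, it applies to the tag and to the other $N-1$ colours, so every $A\ni c$ can be obtained. These cases cover all triples.\qed
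\end{proof}

The block has atoms $P_0,\dots,P_{m-1}$ and $Q_0,\dots,Q_{m-1}$, which do not depend on the stack. They are the binary digits of two numbers $P$ and $Q$. In the \emph{regular} interpretation,
\[
P=\begin{cases}c&\text{on type }\mathsf L_c,\\0&\text{otherwise,}\end{cases}\qquad
Q=\begin{cases}\max A&\text{on type }\mathsf F_{A,t},\\N-1&\text{otherwise.}\end{cases}
\]
For $0\le a\le N-2$, the \emph{$a$-faulty} interpretation differs only in that $Q=a$ on the type $X=\mathsf F_{[0,a+1],0}$. On a full heap, $f_m$ has the value $\max A/(N-1)$. Thus $f_m\models g_m$ holds in the regular interpretation and fails in every faulty one.

\subsubsection{Contexts.} Suppose that there are also finitely many earlier blocks, pairwise disjoint and disjoint from $\Lambda$, whose interpretations are fixed. The \emph{context} $\chi$ of a heap records which of their locations are allocated, and with which codes. Let $M$ be the number of contexts.

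By Lemma~\ref{lem:triples} and induction, the truth of a formula over all these atoms depends only on the pair $(\chi,\tau)$ of context and type. First-order quantifiers have no effect. The connectives $\star$ and $\wand$ range over disjoint unions of contexts and over triples. Cells outside all blocks are irrelevant, since they can be put on either side of a split and are never needed in an extension. This semantics is finite and computable.

In the regular interpretation, neither atoms nor triples depend on tags. We drop the tags there and write $\models$. We write $\models_a$ for the $a$-faulty interpretation.

\begin{lemma}\label{lem:fool}
Let $\Gamma$ be a set of formulae that is closed under subformulae, with $2M|\Gamma|<N-1$. There is an $a$ such that every entailment between members of $\Gamma$ has the same truth value in the regular and in the $a$-faulty interpretation.
\end{lemma}

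\begin{proof}
For each $\theta\in\Gamma$ and each context $\chi$, exclude the value $a$ if
\begin{enumerate}
\item[(E1)] $a+1$ is the least $c$ with $(\chi,\mathsf L_c)\models\theta$, or
\item[(E2)] $a$ is the greatest $b$ with $(\chi,\mathsf F_{[0,b]})\not\models\theta$.
\end{enumerate}
At most $2M|\Gamma|$ values are excluded, so some $a\in[0,N-2]$ remains. Let $\rho$ map $X$ to $\mathsf F_{[0,a]}$ and merely drop the tag of every other type. It is surjective. So it suffices to prove, by induction on $\theta\in\Gamma$, that
\[
(\chi,\tau)\models_a\theta\quad\text{iff}\quad(\chi,\rho\tau)\models\theta.
\]
Atoms, Boolean connectives and quantifiers are immediate. For the spatial connectives we use two facts.

First, every untagged triple whose first or third component is $\rho\tau$ is the image of a triple with $\tau$ in that position. For the first kind of triple this is clear. For the other kinds, a prescribed full type has all the colours of its image, and a full type that is not prescribed can be given the tag $1$. Hence a witness for $\star$, or a counterexample to $\wand$, lifts from the regular interpretation to the faulty one.

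Second, $\rho$ maps every triple to an untagged triple, except for $(1,\mathsf L_{a+1},X)$ and its mirror image. So witnesses and counterexamples transfer in the other direction unless they use this triple.

Suppose a witness for $\star$ uses it. By induction, one operand holds regularly at some $(\chi',\mathsf L_{a+1})$. By (E1), it also holds at $(\chi',\mathsf L_c)$ for some $c\le a$. Then $(1,\mathsf L_c,\mathsf F_{[0,a]})$, or its mirror image, is a regular witness.

Suppose a counterexample to $\theta_1\wand\theta_2$ uses it. By induction, $\theta_2$ fails regularly at some $(\chi',\mathsf F_{[0,a]})$. By (E2), it also fails at $(\chi',\mathsf F_{[0,b]})$ for some $b>a$. Then $(1,\mathsf L_{a+1},\mathsf F_{[0,b]})$, or its mirror image, is a regular counterexample.\qed
\end{proof}

\subsubsection{Diagonalization.} Take pairwise disjoint blocks with parameters $m_1=4,m_2,\dots$, where $m_{j+1}$ is the number of contexts over the first $j$ blocks. Then $m_{j+1}>2^{m_j}$. The atoms of a block with parameter $m$ have names of length $O(m)$ that contain $m$ in unary. So $f_m$ and $g_m$ have size $O(m^2)$. Let $\A$ consist of $\true$ and the atoms of all blocks.

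Enumerate the oracle machines so that each occurs infinitely often. At stage $j$, let $m=m_j$, and run the $j$-th machine on $(f_m,g_m)$ for $\lfloor2^m/(4m)\rfloor$ steps. In this time it cannot write an atom of a later block. Answer its queries using the interpretations already fixed and the regular interpretation of block $j$.

Let $\Gamma$ be the set of all subformulae of these queries. We have $M\le m$ and $|\Gamma|\le2^m/(4m)$, so $2M|\Gamma|\le N/2<N-1$. If the machine has accepted, give block $j$ the faulty interpretation provided by Lemma~\ref{lem:fool}. Otherwise give it the regular one. In both cases, all answers to the queries were correct. Hence the machine errs if it halts within the bound, and a correct reduction exceeds the bound at each of its infinitely many stages.

Every stage is effective, and a formula mentions only finitely many blocks. The finite semantics above therefore decides $\SL[\A]$ entailment.\qed

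\section{Proof of Theorem~\ref{thm:qsh}}\label{app:qsh}

\subsubsection{Small countermodels.} For $f\in\eQSH$ and $g\in\QSH$, Theorem~\ref{thm:main} yields formulae $\varphi,\psi$ built from atoms by $\wedge$, $\vee$, $\exists$, $\star$ and points-to wands, and $\psi$ has no wand. After renaming bound variables, all quantifiers can be moved to the front without changing the size~\cite[Lemmas~6 and~7]{BFJKKMN22}. Let $r$ be the number of variables of $\psi$, free or bound.

\begin{lemma}\label{lem:small}
\begin{enumerate}
\item If $(s,h)\models\psi$ and $h$ has more than $r$ cells, then $\psi$ holds on every extension of $h$, and on some subheap of $h$ with exactly $r+1$ cells.
\item If $\varphi\not\models\psi$, there is a countermodel with at most $|\varphi|+r+1$ cells.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be a quantifier-free formula of the above kind that holds in $(s,h)$. Call a cell \emph{anonymous} if its address is not the value of a variable of $\theta$. Suppose that $h$ has such a cell. We claim that $\theta$ remains true when this cell is deleted. If $\theta$ has no wand, we also claim that it remains true when arbitrary cells are added to $h$.

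Both claims follow by induction. An atom that holds on a heap with an anonymous cell is pure. For $\star$, modify the part that contains the cell. For a wand, deleting the cell does not affect whether the address of the wand is allocated.

For (1), fix witnesses for the quantifiers of $\psi$. At most $r$ cells are not anonymous, so both claims apply. For (2), take a countermodel with more than $|\varphi|+r+1$ cells and fix witnesses for $\varphi$. Deleting an anonymous cell keeps $\varphi$ true, and by (1) it keeps $\psi$ false. Repeat this step.\qed
\end{proof}

\subsubsection{Upper bounds.} We represent states up to permutations of the values that preserve the set of locations. Whether a given state satisfies $\varphi$, or $\psi$, is in $\mathrm{NP}$: guess the witnesses and the splits, and note that a wand adds at most one cell. So Lemma~\ref{lem:small}(2) places non-entailment in $\Sigma_2^p$.

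For programs, each branching at most doubles the postexpectation, so $\|\wlp(C,f_1)\|\le2^{O(|C|)}\|f_1\|$, where $|C|$ is the binary length of $C$. By Theorem~\ref{thm:main}, $\varphi$ has exponential size and $\psi$ has \emph{polynomial} size. Guess a state of exponential size and a certificate for $\varphi$. If the heap has at most $r$ cells, evaluate $\psi$ directly. Otherwise, by Lemma~\ref{lem:small}(1), it suffices to evaluate $\psi$ on all subheaps with $r+1$ cells. There are exponentially many of them, and each takes exponential time. So non-entailment is in $\mathrm{NEXP}$.

\subsubsection{Lower bounds.} Fix a variable $y$, and let a variable $x$ encode $1$ if $x=y$ and $0$ otherwise. Boolean choices express clauses, $\star$ expresses the conjunction of pure formulae, and $\sup$ binds auxiliary variables. Thus every Boolean formula $B$ has a pure, $\{0,1\}$-valued counterpart $\hat B\in\QSH$ of linear size. Now $\forall\vec x\,\exists\vec z\colon B$ is true iff $[\true]\models\sup\vec z\colon\hat B$. This proves $\Pi_2^p$-hardness.

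For programs we use \emph{oracle-3-satisfiability}, which is $\mathrm{NEXP}$-complete~\cite{BFL91}. The input is a Boolean formula $B(\vec z,\vec b_1,\vec b_2,\vec b_3,t_1,t_2,t_3)$, where each $\vec b_i$ has length $\ell$. The question is whether there is a function $A\colon\{0,1\}^\ell\to\{0,1\}$ such that $B$ holds for all $\vec z,\vec b_1,\vec b_2,\vec b_3$ when $t_i=A(\vec b_i)$.

Put $n=\ell+1$. A \emph{record} for the bits encoded by $x_1,\dots,x_n$ is a heap that satisfies
\[
\Rec(\vec x)=\sup\vec u,\vec w\colon\ [u_0\mapsto u_1]\star\dots\star[u_{2n}\mapsto u_{2n+1}]\star R_1\star\dots\star R_n,
\]
where $R_i=[x_i=y]\cdot[w_i\mapsto u_{2i+1}]+[x_i\ne y]\cdot[w_i\mapsto u_{2i}]$.

Let $e$ be the number of variables in $\vec z,\vec b_1,\vec b_2,\vec b_3$. For each such variable $x$, the program $C$ executes the fair choice $\{x:=y\}\,[1/2]\,\{x:=y'\}$. Put
\begin{align*}
f_1&=\sup t_1,t_2,t_3\colon\ \hat B\star\Rec(\vec b_1,t_1)\star\Rec(\vec b_2,t_2)\star\Rec(\vec b_3,t_3),\\
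u&=\tfrac12\cdot(\Rec(\vec b,y)\star[\true])+\tfrac12\cdot(\Rec(\vec b,y')\star[\true]),\\
f_2&=[y=y']\cdot[\true]+[y\ne y']\cdot\sup\vec b\colon\big((1-2^{-e})\cdot[\true]+2^{-e}\cdot u\big).
\end{align*}
The value of $\wlp(C,f_1)$ is the average of $f_1$ over the $2^e$ outcomes, so it is a multiple of $2^{-e}$. Also $f_2\ge1-2^{-e}$ everywhere. Hence a state refutes $\wlp(C,f_1)\models f_2$ iff all of the following hold:
\begin{enumerate}
\item[(a)] $y\ne y'$;
\item[(b)] $f_1=1$ for all outcomes;
\item[(c)] for no $\vec b$ does the heap contain records for both $(\vec b,0)$ and $(\vec b,1)$.
\end{enumerate}

Given such a state, let $A(\vec b)=1$ iff the heap contains a record for $(\vec b,1)$. By (c), every record for $(\vec b,t)$ has $t=A(\vec b)$. By (b), $A$ is a solution.

Conversely, let $A$ be a solution, and choose $y\ne y'$. Let the heap consist of three records for $(\vec b,A(\vec b))$ for every $\vec b$, using pairwise distinct locations for all the $u_i$ and $w_i$. Then (b) holds, since the pure formula $\hat B$ absorbs the unused cells. Every chain of $2n+1$ allocated cells in this heap starts at the location $u_0$ of one of these records, because a chain from some $w_i$ has at most $2n$ cells. So every subheap that is a record has the chain of one of them, and hence also its cells $w_i$. Thus (c) holds.

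The entailment therefore fails iff the instance has a solution.\qed

\end{document}
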